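\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title[Curvature estimates via the mean curvature]
{Curvature estimates for convex hypersurfaces\\ via the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $C^2$ estimate of Guan, Ren and Wang for closed
convex hypersurfaces with $\sigma_k(\kappa)=f(X,\nu)$. The maximum principle is
applied to the mean curvature, and all third order terms are removed by one
elementary inequality, with no division into cases. The bound obtained does not
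depend on the diameter of the hypersurface.
\end{abstract}
\subjclass[2020]{35J60, 35B45, 53C42}
\maketitle

\section{Introduction}

The subject of this note is the curvature equation
\begin{equation}\label{eq}
\sigma_k(\kappa(X))=f(X,\nu(X)),\qquad X\in M.
\end{equation}
Here $M\subset\R^{n+1}$ is a hypersurface with outer unit normal $\nu$ and
principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$, and $\sigma_k$ is the
elementary symmetric polynomial of degree $k$, $1\leq k\leq n$. As usual for a
priori estimates, $M$ is taken to be of class $C^4$.

The Minkowski problem and the problems of prescribing Weingarten curvatures or
curvature measures all have this form. Curvature bounds were obtained by
Caffarelli, Nirenberg and Spruck for $k=n$ \cite{CNS1} and for $f=f(X)$
\cite{CNS4}, by B.~Guan and P.~Guan for $f=f(\nu)$ \cite{GG}, and by Guan, Li
and Li for $f=\ip{X}{\nu}\tilde f(X)$ \cite{GLL}. For convex solutions and
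arbitrary $f$, the result is due to Guan, Ren and Wang \cite{GRW}. We state it
with the dependence of the constant given in Theorem 1 of their preprint.

\begin{theo}[Guan--Ren--Wang]\label{main}
Let $M\subset\R^{n+1}$ be a closed convex hypersurface that encloses a ball of
radius $r_0>0$. Assume that $M$ solves \eqref{eq}, where $f$ is positive and
$C^2$ on an open set $\Gamma\subset\R^{n+1}\times\mathbb S^n$ containing the unit
normal bundle of $M$. Then
\[
\max_{X\in M,\ 1\leq i\leq n}\kappa_i(X)\leq C,
\]
where $C$ is determined by $n$, $k$, $r_0$, $\inf f$ and $\|f\|_{C^2}$.
\end{theo}

The difficulty lies in the third order terms. The proof in \cite{GRW} uses the
test quantity $\sum\kappa_i^2$, the concavity of the quotients
$(\sigma_k/\sigma_l)^{1/(k-l)}$, and an induction on the position of a gap among
the ratios $\kappa_i/\kappa_1$. Chu \cite{Chu} shortened it by working with
$\log\kappa_{\max}-Nu$, where $u=\ip{X}{\nu}$. His argument perturbs the largest
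curvature to make it smooth, and keeps the quotients and the induction. Later work
has weakened the convexity assumption by means of finer concavity inequalities.
See Lu \cite{Lu} and Zhang \cite{Zh} for semiconvex solutions, and Yan \cite{Yan}
($2k\geq n$) and Yang \cite{Yang} ($2k>n$) for $k$-convex solutions. We consider
only convex solutions.

Our test function is
\[
\log H-Nu,\qquad H=\kappa_1+\dots+\kappa_n .
\]
It is smooth, and its third order terms are controlled by Lemma \ref{key} below.
That lemma has explicit constants and needs no information on the sizes or the
ratios of the $\kappa_i$. It is proved by adding a sum of squares to the
concavity inequality for $\log\sigma_k$. The point is to apply concavity to the
vector of third derivatives after shifting one of its entries. Since $\sigma_k$
is affine in each variable, the shift produces exactly the cross term that is
needed.

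The shape of the test function is Chu's, and the support function plays the same
role as in \cite{CNS4,GRW,Chu}. The mean curvature was used in \cite{GLL} for
their special $f$. The sum of squares is modelled on the computation of Aubin
\cite{Au} and Yau \cite{Yau} for the Monge--Amp\`ere equation, and for $k=n$
Lemma \ref{key} is a form of their inequality. For $k=2$, differential
inequalities for the logarithm of the trace, known as trace Jacobi inequalities,
appear in \cite{GQ,SY}; see also \cite{CLZ} for Jacobi inequalities with $k=3$.
We do not know of an earlier statement of Lemma \ref{key} for general $k$.

The note is arranged as follows. Section 2 contains the algebraic lemma. In
Section 3 we deduce the curvature estimate with a constant that may also depend on
the diameter of $M$. These two sections replace the maximum principle arguments of
\cite{GRW,Chu}, whose constants depend on the diameter through $\|M\|_{C^1}$. For
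$k<n$ the data in Theorem \ref{main} do not bound the diameter. Section 4 removes
this dependence and so completes the proof of the theorem as stated. The case
$k=1$ is trivial, because then $\kappa_i\leq H=f$, and we assume
$2\leq k\leq n$ from now on.

\section{An inequality for $\sigma_k$}

Let $\kappa\in[0,\infty)^n$ with $\sigma_k=\sigma_k(\kappa)>0$, and let
$H=\sum\kappa_p$. We write $(\kappa|p)$ and $(\kappa|pq)$ for $\kappa$ with the
indicated entries replaced by zero. The first and second derivatives of
$\sigma_k$ are
\[
\sigma_k^{pp}=\sigma_{k-1}(\kappa|p),\qquad
\sigma_k^{pp,qq}=\sigma_{k-2}(\kappa|pq)\quad(p\neq q),\qquad
\sigma_k^{pp,pp}=0 .
\]
All of them are nonnegative. It is classical that $\sigma_k^{1/k}$, and hence
$\log\sigma_k$, is concave on the positive cone \cite{Ga,CNS3}. By continuity, at
our $\kappa$,
\begin{equation}\label{conc}
\sum_{p,q}\sigma_k^{pp,qq}\zeta_p\zeta_q\leq
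\frac1{\sigma_k}\Big(\sum_p\sigma_k^{pp}\zeta_p\Big)^2
\qquad\text{for all }\zeta\in\R^n .
\end{equation}
We also use the expansions
\[
\sigma_k=\kappa_i\sigma_k^{ii}+\sigma_k(\kappa|i),\qquad
\sigma_k^{ii}=\kappa_p\sigma_k^{ii,pp}+\sigma_{k-1}(\kappa|ip)\quad(p\neq i).
\]
The first gives $0\leq\kappa_i\sigma_k^{ii}\leq\sigma_k$. Exchanging $i$ and $p$
in the second and subtracting, we get
\begin{equation}\label{id1}
(\kappa_p-\kappa_i)\sigma_k^{ii,pp}=\sigma_k^{ii}-\sigma_k^{pp}.
\end{equation}
Multiplying the second by $\kappa_p$ and summing over $p\neq i$, we get
\begin{equation}\label{id2}
\sum_p\kappa_p^2\,\sigma_k^{ii,pp}
=(H-\kappa_i)\sigma_k^{ii}-k\sigma_k(\kappa|i)\leq H\sigma_k^{ii}-\sigma_k .
\end{equation}

\begin{lemm}\label{key}
For each index $i$ and each $\xi\in\R^n$,
\begin{equation}\label{keyineq}
\sum_p\sigma_k^{ii,pp}\xi_p^2-\sum_{p,q}\sigma_k^{pp,qq}\xi_p\xi_q
\ \geq\ \frac{\sigma_k^{ii}}{H}\Big(\sum_p\xi_p\Big)^2
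-\frac2{\sigma_k}\Big(\sum_p\sigma_k^{pp}\xi_p\Big)^2 .
\end{equation}
\end{lemm}

\begin{proof}
Put $s=H^{-1}\sum_p\xi_p$ and $b=\sum_p\sigma_k^{pp}\xi_p$. Expand
$\sum_p\sigma_k^{ii,pp}(\xi_p-s\kappa_p)^2\geq0$ and use \eqref{id2}:
\[
\sum_p\sigma_k^{ii,pp}\xi_p^2\geq
2s\sum_p\kappa_p\sigma_k^{ii,pp}\xi_p-s^2(H\sigma_k^{ii}-\sigma_k).
\]
Apply \eqref{conc} to $\zeta_p=\xi_p-s\kappa_i\delta_{ip}$ and use
$\sigma_k^{ii,ii}=0$:
\[
-\sum_{p,q}\sigma_k^{pp,qq}\xi_p\xi_q\geq
-2s\sum_p\kappa_i\sigma_k^{ii,pp}\xi_p
-\frac{(b-s\kappa_i\sigma_k^{ii})^2}{\sigma_k}.
\]
By \eqref{id1},
$\sum_p(\kappa_p-\kappa_i)\sigma_k^{ii,pp}\xi_p=sH\sigma_k^{ii}-b$. Adding the two
inequalities therefore shows that the left side of \eqref{keyineq} is at least
\[
s^2H\sigma_k^{ii}
+\frac{(b-s\sigma_k)^2-b^2-(b-s\kappa_i\sigma_k^{ii})^2}{\sigma_k}.
\]
The number $b-s\kappa_i\sigma_k^{ii}$ lies between $b$ and $b-s\sigma_k$, so its
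square is at most $b^2+(b-s\sigma_k)^2$. This leaves the lower bound
$s^2H\sigma_k^{ii}-2b^2/\sigma_k$, which is \eqref{keyineq}.
\end{proof}

\section{The curvature estimate}

We first prove the estimate for hypersurfaces of bounded size. A boundary is
allowed.

\begin{theo}\label{bounded}
Let $M$ be a compact convex hypersurface solving \eqref{eq}, with $f$ as in
Theorem \ref{main}. Assume that $u=\ip{X}{\nu}\geq r>0$ and $|X|\leq R$ on $M$.
Then
\[
\max_MH\leq C\big(1+\max_{\partial M}H\big),
\]
where $C$ is determined by $n,k,r,R,\inf f$ and $\|f\|_{C^2}$. The boundary term
is omitted if $M$ is closed.
\end{theo}

We compute at a point, in an orthonormal frame $e_1,\dots,e_n$ in which the second
fundamental form is $h_{ij}=\kappa_i\delta_{ij}$, with
$\kappa_1\geq\dots\geq\kappa_n\geq0$. Further subscripts denote covariant
derivatives. Recall that $X_{ij}=-h_{ij}\nu$, that $\nu_i=\kappa_ie_i$, and that
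$h_{ijl}$ is totally symmetric by the Codazzi equation. Writing $X^\top$ for the
tangential part of $X$, we have the standard formulas
\begin{gather}
u_i=\kappa_i\ip{X}{e_i},\qquad
u_{ii}=\nabla_{X^\top}h_{ii}+\kappa_i-u\kappa_i^2,\label{supp}\\
H_{ii}=\Delta h_{ii}+|h|^2\kappa_i-H\kappa_i^2 .\label{simons}
\end{gather}
The last one is Simons' identity. The operator
\[
\LL\phi=\sum_i\sigma_k^{ii}\phi_{ii}-d_\nu f(\nabla\phi)
\]
satisfies $\LL\phi\leq0$ at any interior maximum point of $\phi$.

\begin{lemm}\label{sub}
Let $M$ be a convex solution of \eqref{eq} with $u\geq r>0$. There are positive
constants $N$ and $C$, determined by $n,k,r,\inf f$ and $\|f\|_{C^2}$, such that
\[
\LL(\log H-Nu)\geq H-C(1+|X|)\qquad\text{on }M .
\]
\end{lemm}

\begin{proof}
In this proof $C_0$ denotes constants determined by $n,k,\inf f$ and
$\|f\|_{C^2}$. As $H^k\geq\sigma_k\geq\inf f$, we have $1\leq C_0H$. Regard
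$f=f(X,\nu(X))$ as a function on $M$. The chain rule, with $\Delta X=-H\nu$ and
$\Delta\nu=\nabla H-|h|^2\nu$, gives
\begin{equation}\label{df}
\begin{gathered}
\sum_p\sigma_k^{pp}h_{ppi}=f_i=d_Xf(e_i)+\kappa_i\,d_\nu f(e_i),\\
|\nabla f|\leq C_0H,\qquad \Delta f\geq d_\nu f(\nabla H)-C_0H^2 .
\end{gathered}
\end{equation}
Since $\sigma_k$ is the sum of the principal $k\times k$ minors of $(h_{ij})$, the
Laplacian of \eqref{eq} reads
\[
\sum_i\sigma_k^{ii}\Delta h_{ii}
=\Delta f+\sum_{i,p,q}\sigma_k^{pp,qq}h_{pqi}^2
-\sum_{i,p,q}\sigma_k^{pp,qq}h_{ppi}h_{qqi}.
\]
In the sum of squares keep only the terms with $i=p$. Because $h_{pqp}=h_{ppq}$,
they add up to $\sum_{i,p}\sigma_k^{ii,pp}h_{ppi}^2$. For each $i$ apply Lemma
\ref{key} with $\xi_p=h_{ppi}$. The result is
\[
\sum_i\sigma_k^{ii}\Delta h_{ii}\geq
\Delta f+\frac1H\sum_i\sigma_k^{ii}H_i^2-\frac{2|\nabla f|^2}{f}.
\]
Together with \eqref{simons} and \eqref{df}, this yields
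\begin{equation}\label{logH}
\LL\log H=\frac{\LL H}{H}-\frac1{H^2}\sum_i\sigma_k^{ii}H_i^2
\geq-\sum_i\sigma_k^{ii}\kappa_i^2-C_0H .
\end{equation}

By \eqref{supp} and \eqref{df},
$\nabla_{X^\top}f=d_Xf(X^\top)+d_\nu f(\nabla u)$. Using \eqref{supp} again and
$\sum_i\kappa_i\sigma_k^{ii}=kf$, we find
\begin{equation}\label{Lu}
\LL u=d_Xf(X^\top)+kf-u\sum_i\sigma_k^{ii}\kappa_i^2 .
\end{equation}
The numbers $\kappa_i\sigma_k^{ii}=\sigma_k-\sigma_k(\kappa|i)$ are ordered in the
same way as the $\kappa_i$. Chebyshev's sum inequality thus gives
$\sum_i\sigma_k^{ii}\kappa_i^2\geq\frac knfH$. For $N\geq1/r$, it follows from
\eqref{logH} and \eqref{Lu} that
\[
\LL(\log H-Nu)\geq\Big(\frac kn(Nr-1)\inf f-C_0\Big)H-C_0N(1+|X|).
\]
Take $N$ so large that the coefficient of $H$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $Y$ be a maximum point of $\log H-Nu$. Since $0<u\leq R$, we have
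$\max_MH\leq e^{NR}H(Y)$. Either $Y\in\partial M$, or Lemma \ref{sub} gives
$H(Y)\leq C(1+R)$.
\end{proof}

If $M$ is closed and convex and encloses $B_r(0)$, every tangent hyperplane is at
distance at least $r$ from the origin, so $u\geq r$. Thus Theorem \ref{main} is
now proved with a constant that depends also on the diameter of $M$.

\section{Hypersurfaces of large diameter}

Let $M$ be as in Theorem \ref{main}, and let $K$ be the convex body that it
bounds. In this section the constants $C,\rho,r,R$ are positive and are determined
by $n,k,r_0,\inf f$ and $\|f\|_{C^2}$. We show that $K$ is bounded in $k+1$
directions, and use this to localize the test function near the maximum point of
$H$.

Two classical facts about convex bodies in $\R^{n+1}$ are needed; see \cite{Sch}.
\begin{enumerate}
\item[(i)] (John's theorem.) A convex body contains an ellipsoid whose dilate by
the factor $n+1$ about its center contains the body.
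\item[(ii)] The intrinsic volumes $V_j$ are monotone under inclusion. A box with
edges $a_1,\dots,a_{n+1}$ has $V_j=\sigma_j(a)$. Moreover,
$V_{n-m}(K)=c_{n,m}\int_M\sigma_m(\kappa)$ for $0\leq m\leq n$, where $c_{n,m}>0$.
\end{enumerate}

\begin{lemm}\label{tube}
There is a linear subspace $E$ of dimension $k+1$ such that the orthogonal
projection $\pi$ onto $E$ satisfies $\operatorname{diam}\pi(K)\leq\rho$.
\end{lemm}

\begin{proof}
By (i), after a translation there is a box $Q$ centered at the origin, with edges
$a_1\geq\dots\geq a_{n+1}$, such that $Q\subset K\subset(n+1)^{3/2}Q$. By (ii)
with $m=0$ and $m=k$,
\[
a_1\cdots a_n\leq C|M|\leq C\int_M\sigma_k(\kappa)\leq Ca_1\cdots a_{n-k}.
\]
Hence $a_{n-k+1}\cdots a_n\leq C$. Every $a_i$ is at least $2r_0(n+1)^{-3/2}$, so
$a_{n-k+1}\leq C$. Let $E$ be spanned by the directions of the $k+1$ shortest
edges.
\end{proof}

For any choice of origin, define the quadratic form
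\[
\psi(X)=|\pi X|^2-\varepsilon|X|^2,\qquad
\varepsilon=\frac1{n\binom{n-1}{k-1}}\leq\frac12 .
\]
Indefinite quadratic barriers of this kind are familiar for Hessian equations;
see for instance \cite{Mo}. Put $P=\kappa_1\cdots\kappa_{k-1}$. Then
$\sigma_k^{ii}\geq P$ for $i\geq k$, and $\sigma_k^{ii}\leq\binom{n-1}{k-1}P$ for
all $i$. Since $\pi$ has trace $k+1$,
\[
\sum_{i\geq k}|\pi e_i|^2=k+1-|\pi\nu|^2-\sum_{i<k}|\pi e_i|^2\geq1 .
\]
It follows that
$\sum_i\sigma_k^{ii}\psi(e_i)\geq P-\varepsilon\sum_i\sigma_k^{ii}\geq0$. With $D$
the Euclidean gradient, we conclude that
\begin{equation}\label{Lpsi}
\LL\psi=2\sum_i\sigma_k^{ii}\psi(e_i)-kf\ip{D\psi}{\nu}-d_\nu f(\nabla\psi)
\geq-C|X| .
\end{equation}

The given ball of radius $r_0$ may be far from the point where $H$ is largest.
The next lemma provides a ball nearby.

\begin{lemm}\label{ball}
For every $X_0\in M$, the body $K'=K\cap\overline B_R(X_0)$ contains a ball of
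radius $r$.
\end{lemm}

\begin{proof}
Set $R=1+(\rho+1)/\sqrt\varepsilon$. Let $\delta>0$ be the least width of $K'$,
attained in the direction of a unit vector $w$. By (i), $K'$ contains a ball of
radius $\delta/(2n+2)$. So it suffices to bound $\delta$ from below, and we may
assume $\delta\leq1/(4R)$.

Since $\dim E\geq2$, we can place the origin so that $X_0$ is a unit vector in
$E\cap w^\perp$. Then $|\ip{X}{w}|\leq\delta$ and $|\pi X|\leq\rho+1$ on $K'$. Let
$Y$ be a maximum point on $K'$ of the quadratic form
\[
\chi(X)=\psi(X)+\delta^{-1}\ip{X}{w}^2 .
\]
From
\[
\tfrac12\leq\chi(X_0)\leq\chi(Y)\leq(\rho+1)^2+\delta-\varepsilon|Y|^2
\]
we get $|Y|<R-1$. Thus $|Y-X_0|<R$, and $Y$ is a local maximum point of $\chi$ on
$K$. Moreover,
\[
\ip{D\chi(Y)}{Y}=2\chi(Y)\geq1,\qquad |D\chi(Y)|\leq2|Y|+2\leq2R .
\]
Hence $Y\in M$, $D\chi(Y)=\mu\nu$ with $0<\mu\leq2R$, and
$\ip{Y}{\nu}\geq1/(2R)$. The second derivative test on $M$ gives
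$2\chi(\tau)\leq\mu h(\tau,\tau)$ for tangent vectors $\tau$, so
\begin{equation}\label{touch}
\chi(\tau)\leq R\,h(\tau,\tau)\qquad\text{for all }\tau\in T_YM .
\end{equation}

The space $E\cap T_YM$ has dimension at least $k$, and $\chi(\tau)\geq|\tau|^2/2$
on it. By \eqref{touch}, $\kappa_k(Y)\geq1/(2R)$. As
$\kappa_1\cdots\kappa_k\leq f$, this forces $\kappa_1(Y)\leq C$. Now take the
tangent vector $\tau=\ip{Y}{\nu}w-\ip{w}{\nu}Y$. It satisfies $|\tau|\leq2R$ and
$\ip{\tau}{w}\geq1/(2R)-\delta\geq1/(4R)$. By \eqref{touch} again,
\[
\frac1{16R^2\delta}\leq\chi(\tau)+\varepsilon|\tau|^2
\leq4R^2\big(R\kappa_1(Y)+1\big)\leq C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_0$ be a maximum point of $H$, and move the origin to the center of the ball
given by Lemma \ref{ball}. Then $|X_0|\leq R$, and on all of $M$ we have $u\geq r$
and $|\pi X|\leq\rho$. Take $N$ from Lemma \ref{sub}, and let $Y$ be a maximum
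point on $M$ of
\[
\phi=\log H-Nu+\psi .
\]
The inequality $\phi(Y)\geq\phi(X_0)$ implies
\[
\log\frac{H(X_0)}{H(Y)}+\varepsilon|Y|^2\leq NR+R^2+\rho^2 .
\]
Both terms on the left are nonnegative, so $|Y|\leq C$ and $H(X_0)\leq CH(Y)$. By
Lemma \ref{sub} and \eqref{Lpsi},
\[
0\geq\LL\phi(Y)\geq H(Y)-C(1+|Y|).
\]
Therefore $H(X_0)\leq C$. Since $0\leq\kappa_i\leq H$, the theorem follows.
\end{proof}

\begin{rema}
For $k<n$, Theorem \ref{main} cannot be reduced to Theorem \ref{bounded} by a
diameter bound. Close the cylinder $\mathbb S^{n-1}\times[-L,L]$, $L\geq1$,
smoothly with two fixed convex caps of revolution. The resulting hypersurface
encloses a unit ball, and at each point $n-1$ of its principal curvatures are at
least $1$. Thus $\sigma_k(\kappa)\geq1$. Extending $\sigma_k(\kappa)$ to be
constant along normals gives a function $f$ on a tubular neighborhood whose $C^2$
norm is bounded independently of $L$.
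\end{rema}

\end{document}
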